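\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{conclusion*}{Conclusion}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\hM}{\widehat{M}}
\renewcommand{\thetable}{\Roman{table}}

\begin{document}

\title[Homology in cohomogeneity one]{The homology of low dimensional cohomogeneity one manifolds without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

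\begin{abstract}
We give a short proof of Hoelscher's theorem on the homology groups of compact simply connected cohomogeneity one manifolds of dimension at most seven. It does not use the classification of the actions, and it shows in addition that the third homology group is always cyclic in dimension seven.
\end{abstract}

\maketitle

\section*{Introduction}

A closed manifold has cohomogeneity one if a compact connected Lie group acts smoothly on it with an orbit of codimension one. When the manifold is simply connected, it can be recovered from the group and three isotropy subgroups. This makes such manifolds a useful source of examples, notably in non-negative and positive curvature \cite{GZ,GWZ}, and it raises the question of how much of their topology can be read off from these groups.

In dimensions up to 4 the actions were classified in \cite{Ne,Pa}. For simply connected manifolds of dimensions 5, 6 and 7 this was done by Hoelscher \cite{Ho1}, who then described the possible homology groups in \cite{Ho3}. His proof goes through the classification. It uses the diffeomorphism types found in \cite{Ho1,Ho2} in dimensions 5 and 6 and the computations of \cite{GWZ,EU} for four families in dimension 7, and it treats nine further families one at a time, the hardest by comparing several spectral sequences. A different approach was taken by DeVito, Galaz-Garc\'ia and Kerin \cite{DGK}, who study arbitrary unions of two disk bundles. They identify these in dimension 5, and in dimension 6 when $b_2=0$ or $b_3\neq0$, while their main result in dimension 7 concerns rational ellipticity. We use none of these results, and prove the following directly.

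\begin{main}\label{main}
Let $M$ be a compact simply connected cohomogeneity one manifold of dimension $n\le 7$. If $n\le 6$, then $M$ has the homology groups of a compact symmetric space. If $n=7$, then $H_3(M)$ is cyclic and $H_2(M)$ is one of $0$, $\Z$, $\Z^2$ and $\Z\oplus\Z/2$. In the last case $H_3(M)$ is finite of odd order.
\end{main}

The main theorem of \cite{Ho3} makes the same assertion for $n\le6$. For $n=7$ it says that $M$ has the homology groups of a compact symmetric space or is of one of two types, where $\Z/0=\Z$ and $\Z/1=0$.
\begin{enumerate}
\item[1.] $H_2(M)=0$ and $H_3(M)=\Z/\gamma$.
\item[2.] $H_2(M)=\Z\oplus\Z/\alpha$ with $\alpha\in\{0,1,2\}$, and there is an exact sequence $0\to\Z/\beta\to H_3(M)\to\Z/\gamma\to0$ with $\beta\ge0$ and $\gamma\ge1$. If $\alpha\ne0$, then $\beta\in\{1,\gamma\}$.
\end{enumerate}
By Poincar\'e duality, $H_2$ and $H_3$ determine the homology of a closed simply connected 7-manifold. So Theorem \ref{main} implies this statement, as Table \ref{table} shows, and one can always take $\beta=1$. The order of $H_3(M)$ is not part of either theorem and we do not compute it. Together with the orders found in \cite{Ho3}, however, cyclicity settles the extension problems left open there for the families $N^7_A$, $N^7_B$ and $N^7_E$.

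\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$H_2(M)$ & $H_3(M)=\Z$ & $H_3(M)=\Z/\gamma$, $\gamma\ge1$\\
\hline\hline
$0$ & as for $S^3\times S^4$ & type 1\\
\hline
$\Z$ & as for $S^3\times\CP^2$ & type 2, $\alpha=1$, $\beta=1$\\
\hline
$\Z^2$ & as for $S^3\times S^2\times S^2$ & type 2, $\alpha=0$, $\beta=1$\\
\hline
$\Z\oplus\Z/2$ & does not occur & type 2, $\alpha=2$, $\beta=1$\\
\hline
\end{tabular}
\end{center}
\vspace{0.1cm}
\caption{The groups allowed by Theorem \ref{main} in dimension 7.}\label{table}
\end{table}

Two observations replace the computations. First, if a 3-sphere in the acting group gives a nonzero class in $H_3(M^7;\F)$ for a field $\F$, then this space is one dimensional. It is therefore enough to know $H_3(M)$ modulo such spheres. Second, when both singular orbits have codimension two and one is non-orientable, the isotropy groups become, after dividing by a common normal subgroup, those of the $\SO(3)$ action on $\CP^2$ or $S^4$. Since $\pi_3$ vanishes for both models, all of $H_3(M)$ then comes from the group.

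Several ingredients are borrowed. The first observation is an instance of Gottlieb's argument for evaluation subgroups \cite{Go}; see also \cite{Op}. The division into cases by codimension and orientability is that of Grove and Halperin \cite{GH}, and the construction of a principal bundle by lifting a group diagram is due to Grove and Ziller \cite{GZ}. The sequence of the pair formed by $M$ and a singular orbit was used in \cite{EU,Ho3}, and the bundles with lens space fibers in \cite{Ho1,Ho3}.

Section \ref{tools} contains the standard background and two lemmas. In Section \ref{proof} we reduce Theorem \ref{main} to one proposition and prove that proposition in three cases, each with its own subsection.

\section{Preliminary Tools}\label{tools}

Throughout, $G$ is a compact connected Lie group acting by cohomogeneity one, not necessarily effectively, on a closed simply connected $n$-manifold $M$. Coefficients are integral unless indicated, and a subscript $0$ denotes an identity component. We often use that $\pi_2$ of a Lie group vanishes, and the Hurewicz theorem in the form that $\pi_2(X)\simeq H_2(X)$ and $\pi_3(X)\to H_3(X)$ is onto when $X$ is simply connected.

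\subsection{Group diagrams}

We recall the basic structure; see \cite[Sec.~1]{GWZ} or \cite[Sec.~1]{Ho1}. There are closed subgroups $G\supset K^-,K^+\supset H$ and disks $D_\pm$, on which $K^\pm$ acts linearly with $\partial D_\pm=K^\pm/H=S^{\ell_\pm}$, such that
\begin{equation}\label{decomp}
M=G\times_{K^-}D_-\ \cup_{G/H}\ G\times_{K^+}D_+ .
\end{equation}
Conversely, every such diagram defines a manifold by \eqref{decomp}. The singular orbits $B_\pm=G/K^\pm$ have dimension $n-1-\ell_\pm$, and $\ell_\pm\ge1$ because $M$ is simply connected. Conjugating $K^+$ by an element of $N_G(H)_0$ changes the gluing by an equivariant isotopy, so it does not change $M$.

By van Kampen's theorem, $\pi_1(G/H)$ is generated by the images of $\pi_1(K^\pm/H)$. Applying the surjection $\pi_1(G/H)\to\pi_0(H)$, we see that
\begin{equation}\label{gen}
H\text{ is generated by }H_-=H\cap K^-_0\text{ and }H_+=H\cap K^+_0 .
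\end{equation}

Let $L\subset G$ be a closed subgroup containing $K^\pm$, with $L/H$ connected, and let $M_L$ be the connected manifold with diagram $L\supset K^-,K^+\supset H$. Then \eqref{decomp} gives $M=G\times_LM_L$, and hence a bundle
\begin{equation}\label{bundle}
M_L\to M\to G/L .
\end{equation}
In particular $G/L$ is simply connected.

\subsection{Small homogeneous spaces}

The following facts are classical (compare \cite{Gor,ADF}). We include the dimension count which proves them.

\begin{lem}\label{homog}
Let $B=G/K$ with $K$ closed, and let $d=\dim B$.
\begin{enumerate}
\item[(a)] If $d\le4$, then $\pi_2(B)$ is free.
\item[(b)] If $d=4$ and $\pi_1(B)=0$, then $B$ is $S^4$, $\CP^2$ or $S^2\times S^2$, and $G$ acts through the standard action of $\SO(5)$, $\PU(3)$ or $\SO(3)^2$.
\item[(c)] If $d=5$ and $\pi_1(B)=0$, then $H_2(B)$ is $0$, $\Z$ or $\Z/2$.
\end{enumerate}
Hence $H_2(B)$ is generated by two elements if $d\le5$ and $\pi_1(B)=0$.
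\end{lem}

\begin{proof}
Let $G_s=[G,G]$. Then $B$ fibers over the torus $G/G_sK$, and the fiber $G_s/(G_s\cap K)$ has finite fundamental group. So $\pi_2(B)$ is the second homology group of a closed simply connected manifold of dimension at most $d$, and (a) follows from Poincar\'e duality.

If $\pi_1(B)=0$, the torus is a point. We may then take $G$ semisimple, simply connected and almost effective. Now $K$ is connected, $H_2(B)\simeq\pi_1(K)$, and the Lie algebra of $K$ embeds in $\mathfrak{so}(d)$. For $d\le5$ it is therefore one of $0$, $\R$, $\R^2$, $\mathfrak{su}(2)$, $\mathfrak u(2)$, $\mathfrak{so}(4)$ and $\mathfrak{so}(5)$, the last only if $d=5$.

For $d=4$, the equation $\dim G=d+\dim K$ leaves only the spaces $\SU(2)^2/T^2$, $\SU(3)/\U(2)$ and $\Sp(2)/\Sp(1)^2$. For $d=5$, the claim is clear if $K$ is trivial, a circle or simple. No semisimple group has dimension 7, so $\dim K\neq2$. If $\dim K=4$, then $G=\SU(2)^3$, so $[K,K]$ covers $\SU(2)$ and $\pi_1(K)=\Z$. If $\dim K=6$, then $G=\SU(3)\times\SU(2)$. Since $\mathfrak{so}(4)$ does not embed in $\mathfrak{su}(3)$, the factor $\SU(2)$ would lie in $K$ and act trivially, a contradiction.
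\end{proof}

\subsection{Three-spheres in the group}

An orbit map $G\to M$ and the Hurewicz map give a homomorphism, whose cokernel we call $C$:
$$\omega:\pi_3(G)\to H_3(M),\qquad C=H_3(M)/\operatorname{Im}\omega .$$
For each closed subgroup $K$, the map $\pi_3(G)\to\pi_3(G/K)$ is onto, as $\pi_2(K)=0$. Thus, for any simply connected orbit $B\subset M$,
\begin{equation}\label{orbit}
C=\operatorname{coker}\big(H_3(B)\to H_3(M)\big).
\end{equation}

\begin{lem}\label{sphere}
Let $\F$ be $\Q$ or $\Z/p$ with $p$ prime, and let $b_k(\F)=\dim H^k(M;\F)$. If $\dim (H_3(M)\otimes\F)>\dim (C\otimes\F)$, then
$$b_2(\F)\le b_5(\F)\qquad\text{and}\qquad b_3(\F)\le 1+b_6(\F).$$
\end{lem}

\begin{proof}
By hypothesis there is a based map $f:S^3\to G$ with $\omega[f]\neq0$ in $H_3(M)\otimes\F$. Choose $y\in H^3(M;\F)$ with value 1 on $\omega[f]$. Let $\mu:S^3\times M\to M$ be the map $\mu(s,x)=f(s)x$, and let $u\in H^3(S^3;\F)$ be the fundamental class. The formula
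$$\mu^*z=1\times z+u\times\theta z$$
defines a linear map $\theta$ of degree $-3$ on $H^*(M;\F)$, with $\theta y=1$. If $\theta z=0$, then
$$\mu^*(yz)=(1\times y+u\times1)(1\times z)=1\times yz+u\times z,$$
that is, $\theta(yz)=z$. So multiplication by $y$ is injective on $\ker\theta$. This kernel contains $H^2(M;\F)$ and a hyperplane of $H^3(M;\F)$.
\end{proof}

\section{Determining the Homology Groups}\label{proof}

All that we need from the group diagram is the following.

\begin{prop}\label{key}
Suppose $n$ is $6$ or $7$.
\begin{enumerate}
\item[(a)] The group $C$ is cyclic, and $C=0$ if $H_2(M)$ has torsion.
\item[(b)] The rank of $H_2(M)$ is at most $3$. If $n=7$, then $H_2(M)$ is $0$, $\Z$, $\Z^2$ or $\Z\oplus\Z/2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
Let $n=7$, so that $b_6(\F)=0$. If $H_3(M)\otimes\Z/p$ had dimension at least 2, then Lemma \ref{sphere} would apply, since $C$ is cyclic, and would give the contradiction $b_3(\Z/p)\le1$. As this is so for every prime $p$, the group $H_3(M)$ is cyclic. Suppose $H_2(M)=\Z\oplus\Z/2$, so that $C=0$. If $H_3(M)\otimes\Z/2\neq0$, the lemma gives $b_3(\Z/2)\le1$, while the universal coefficient theorem gives $b_3(\Z/2)=2$. Hence $H_3(M)$ is finite of odd order.

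Let $n=6$, so that $b_5(\F)=0$ and $b_6(\F)=1$. By duality, $H_2(M)$ and $H_3(M)$ have isomorphic torsion subgroups. If these had order divisible by a prime $p$, then $C=0$ and the lemma would give $b_2(\Z/p)=0$, which is absurd. So $H_*(M)$ is free. The number $b_3(\Q)$ is even, because the intersection form is skew. If it is not zero, the lemma gives $b_2(\Q)=0$ and $b_3(\Q)=2$, as for $S^3\times S^3$. If it is zero, then by (b) the homology is that of $S^6$, $\CP^3$, $S^2\times\CP^2$ or $(S^2)^3$.

For $n=4,5$, apply (b) to $M\times S^{7-n}$ with the product action of $G\times\SO(8-n)$. If $n=4$, then $H_2(M)$, which is free, has rank at most 2, as for $S^4$, $\CP^2$ or $S^2\times S^2$. If $n=5$, then $H_2(M)$ is $0$, $\Z$ or $\Z/2$, as for $S^5$, $S^2\times S^3$ or $\SU(3)/\SO(3)$. In these dimensions $H_2(M)$ determines the other homology groups. Finally, for $n\le3$ the manifold is a homology sphere.
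\end{proof}

It remains to prove the proposition. From now on $n$ is 6 or 7, and we label the singular orbits so that $\ell_-\le\ell_+$.

\subsection{Actions with $\ell_+\ge2$}\label{case1}

The complement of $B_+$ deformation retracts to $B_-$, and $B_+$ has codimension at least 3. So the pair $(M,B_-)$ is 2-connected. In particular $B_-$ is simply connected, and there is an exact sequence
$$H_3(B_-)\to H_3(M)\to H_3(M,B_-)\to H_2(B_-)\to H_2(M)\to0 .$$
By excision and the Thom isomorphism with twisted coefficients, $H_3(M,B_-)$ is zero if $\ell_+>2$ and is generated by the disk $D_+$ if $\ell_+=2$. Hence $C$ is cyclic by \eqref{orbit}, and
\begin{equation}\label{quot}
H_2(M)\simeq\pi_2(B_-)/\operatorname{Im}\pi_2(K^+/H).
\end{equation}
This group is generated by two elements, by Lemma \ref{homog}. We claim that it is free.

First let $\ell_-=1$. The sphere bundles $G/H\to B_\pm$ give exact sequences
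$$0\to\pi_2(G/H)\to\pi_2(B_-)\to\Z,$$
$$\pi_2(K^+/H)\to\pi_2(G/H)\to\pi_2(B_+)\to0 .$$
With \eqref{quot} they yield an exact sequence $0\to\pi_2(B_+)\to H_2(M)\to\Z$. Since $\dim B_+\le4$, the claim follows from Lemma \ref{homog}(a).

Now let $\ell_-\ge2$. Then $\dim B_-\le4$, so $\pi_2(B_-)$ is free. By \eqref{quot} there is nothing to prove unless $\ell_+=\ell_-=2$ and $\pi_2(B_-)\neq0$. In that case $B_-$ has dimension $n-3\geq3$, so it is $\CP^2$ or $S^2\times S^2$, with the standard action. As $\chi(G/H)=2\chi(B_-)>0$, the group $H$ contains a maximal torus $T$ of $G$. The tangent plane of $K^+/H$ is thus a root space, and the corresponding three dimensional root subgroup $R\subset K^+$ is transitive on $K^+/H$. The image of $K^+/H$ in $B_-$ is the $R$-orbit of a fixed point of $T$. Now $R$ acts on $B_-$ trivially or as a root subgroup of $\PU(3)$ or $\SO(3)^2$. So this orbit is a point, a line in $\CP^2$, or a factor of $S^2\times S^2$. In the last two cases the equivariant map from $K^+/H$ onto the orbit is a covering, hence a diffeomorphism. The class of $K^+/H$ in $\pi_2(B_-)$ is therefore zero or primitive, which proves the claim.

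\begin{conclusion*}
If $\ell_+\ge2$, then $C$ is cyclic and $H_2(M)$ is free of rank at most 2.
\end{conclusion*}

\subsection{Actions with $\ell_\pm=1$ and orientable singular orbits}\label{case2}

We begin with notation for all actions with $\ell_\pm=1$. Let $\rho_\pm:K^\pm\to\Or(2)$ be the representation on $D_\pm$, and put
$$w_\pm=\det\rho_\pm|_H:H\to\{\pm1\},\qquad J=\ker w_-\cap\ker w_+ .$$
Since $K^\pm=K^\pm_0H$, the character $w_\pm$ is trivial exactly when the normal bundle of $B_\pm$, or equivalently $B_\pm$ itself, is orientable. Since $H$ is the stabilizer of a unit vector, $\ker w_\pm=\ker\rho_\pm$. Thus $J$ is an open subgroup of the normal subgroup $\ker\rho_\pm$ of $K^\pm$, so it is normalized by $K^\pm_0$. It is also normal in $H$, and hence in $K^\pm$. By \eqref{gen}, the groups $K^\pm_0$ generate a subgroup containing $K^\pm$. Therefore both $K^\pm/J$ lie in the compact connected group
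$$W=N_G(J)_0/J .$$

Now suppose that $w_-$ and $w_+$ are trivial. Then $J=H$, and $K^\pm/H$ are circle subgroups of $W$. After conjugating $K^+$ by an element of $N_G(H)_0$, they lie in a common maximal torus of $W$. Let $L/H$ be the subtorus they generate, and consider \eqref{bundle}.

If the circles coincide, then $L=K^\pm$, and $M$ is an $S^2$ bundle over the simply connected space $B_-$, with the orbit $B_-\subset M$ as a section. The Gysin sequence gives $H_k(M)\simeq H_k(B_-)\oplus H_{k-2}(B_-)$. Hence $C=0$ by \eqref{orbit}, and $H_2(M)\simeq H_2(B_-)\oplus\Z$ with $\dim B_-=n-2$. By Lemma \ref{homog} this group is as in Proposition \ref{key}(b).

If the circles are distinct, then $M_L$ is a union of two solid tori with non-parallel meridians. It is thus a lens space covered by $S^3$, with $\pi_2(M_L)=0$ and $\pi_3(M_L)=\Z$. So $\pi_2(M)$ injects into $\pi_2(G/L)$, which is free of rank at most 2 because $\dim G/L\le4$. Also, the composition $\pi_3(G)\to\pi_3(M)\to\pi_3(G/L)$ is onto, so $\pi_3(M)$ is generated by the images of $\pi_3(G)$ and $\pi_3(M_L)$. Hence $C$ is cyclic.

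\begin{conclusion*}
Proposition \ref{key} holds if $\ell_\pm=1$ and both $B_\pm$ are orientable.
\end{conclusion*}

\subsection{Actions with $\ell_\pm=1$ and a non-orientable singular orbit}\label{case3}

We keep the notation $w_\pm$, $J$ and $W$, and assume that $w_+$ is nontrivial. The pair $(w_-,w_+)$ embeds $H/J$ in $\{\pm1\}^2$, and $w_\pm$ is trivial on $H_\pm$. So the image of $H_\pm$ in $H/J$ is generated by an element $h_\pm$ with $h_\pm^2=1$. By \eqref{gen} we have $H/J=\langle h_-\rangle\times\langle h_+\rangle$, and $h_\mp\ne1$ exactly when $w_\pm$ is nontrivial. In particular $h_-\neq1$.

Let $S_\pm$ be the identity component of $K^\pm/J$. It is a circle which contains $h_\pm$ and covers $\SO(2)$ under $\rho_\pm$. If $h_\mp\ne1$, then $\rho_\pm(h_\mp)$ is a reflection, so $h_\mp$ lies outside $S_\pm$ and acts on it by inversion. In all cases,
$$K^\pm/J=S_\pm\rtimes\langle h_\mp\rangle .$$

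Choose perpendicular axes $e_\pm$ in $\R^3$, and identify $S_\pm$ with the group of rotations about $e_\pm$. Then $h_\pm$, if nontrivial, is the half-turn about $e_\pm$, and this half-turn inverts the rotations about $e_\mp$. We thus obtain homomorphisms $\phi_\pm:K^\pm\to\SO(3)$ which have kernel $J$ and agree on $H$. Their images form one of the diagrams
$$\SO(3)\supset\SO(2),\Or(2)\supset\Z/2,\qquad\SO(3)\supset\Or(2),\Or(2)\supset(\Z/2)^2,$$
according as $h_+=1$ or $h_+\neq1$. The first is the diagram of the linear action on $\CP^2$. The second is that of the action by conjugation on the unit sphere $S^4$ of traceless symmetric $3\times3$ matrices. Write $M'$ for $\CP^2$ or $S^4$ accordingly.

Embed $K^\pm$ in $G\times\SO(3)$ as the graph of $\phi_\pm$, and let $\hM$ be the manifold with the resulting diagram $G\times\SO(3)\supset K^-,K^+\supset H$. By \eqref{decomp}, the factor $\SO(3)$ acts freely on $\hM$ with quotient $M$. The factor $G$ acts with quotient $M'$, and all its isotropy groups are conjugate to $\ker\phi_\pm=J$. An action with one orbit type is a bundle over its quotient \cite[Thm.~II.5.8]{Br}. With $L=N_G(J)_0$ we therefore have three bundles,
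$$\SO(3)\to\hM\to M,\qquad G/J\to\hM\to M',\qquad W\to G/J\to G/L .$$
Since $\pi_2(J)$, $\pi_3(M')$ and $\pi_2(\SO(3))$ vanish, each of the maps
$$\pi_3(G)\to\pi_3(G/J)\to\pi_3(\hM)\to\pi_3(M)$$
is onto. Hence $C=0$.

To find $H_2(M)=\pi_2(M)$, note that $G/L$ is simply connected by \eqref{bundle}. The three bundles give exact sequences
\begin{gather}
0\to\pi_2(\hM)\to\pi_2(M)\to\Z/2\to\pi_1(\hM)\to0,\label{s1}\\
0\to\pi_2(G/J)\to\pi_2(\hM)\to\pi_2(M')\to\pi_1(G/J)\to\pi_1(\hM)\to0,\label{s2}\\
0\to\pi_2(G/J)\to\pi_2(G/L)\to\pi_1(W)\to\pi_1(G/J)\to0.\label{s3}
\end{gather}
The group $W$ contains $K^+/J\simeq\Or(2)$, so it is not abelian and $\dim W\ge3$. As $\dim W+\dim G/L=n-1$, the space $G/L$ has dimension 0, 2 or 3. So $\pi_2(G/L)$ is $\Z$ in dimension 2 and zero otherwise. By \eqref{s3} and \eqref{s2} the group $\pi_2(\hM)$ is free, and by \eqref{s1} the torsion of $H_2(M)$ has order at most 2. Counting ranks gives
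\begin{equation}\label{rank}
b_2(M)=b_2(M')+b_2(G/L)-b_1(W)\le2 ,
\end{equation}
where the Betti numbers are rational. This finishes the case $n=6$.

Let $n=7$. According as $\dim G/L$ is 0, 2 or 3, the group $W$ is locally $\SU(2)^2$, $\SU(2)\times S^1$ or $\SU(2)$. The only other candidate, $\SU(2)\times T^3$, would make \eqref{rank} negative. In each case $b_1(W)=b_2(G/L)$, so $b_2(M)=b_2(M')$. If $M'=\CP^2$, it follows that $H_2(M)$ is $\Z$ or $\Z\oplus\Z/2$.

If $M'=S^4$, then $\pi_2(\hM)=0$, and we claim that $\pi_2(M)=0$. Otherwise \eqref{s1} gives $\pi_1(\hM)=0$, then \eqref{s2} gives $\pi_1(G/J)=0=\pi_2(G/J)$, and then \eqref{s3} shows that $\pi_1(W)$ is free. The finite group $\pi_1([W,W])$ injects into $\pi_1(W)$, because $W/[W,W]$ is a torus. So $[W,W]$ is $\SU(2)$ or $\SU(2)^2$, and every involution in it is central in $W$. But here $K^-/J\simeq\Or(2)$ has commutator subgroup $S_-$. Thus $h_-$ is an involution in $[W,W]$ which inverts the circle $S_+$, a contradiction.

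\begin{conclusion*}
If $\ell_\pm=1$ and a singular orbit is non-orientable, then $C=0$ and $H_2(M)$ has rank at most 2. For $n=7$, the group $H_2(M)$ is $0$, $\Z$ or $\Z\oplus\Z/2$. This completes the proof of Proposition \ref{key}, and with it that of Theorem \ref{main}.
\end{conclusion*}

\end{document}
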